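\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sf}{\mathbb S_f}
\newcommand{\LOC}{\mathbb{LOC}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\down}{\mathord{\downarrow}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\row}{row}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
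\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A counting proof of separations for strong measure zero]
{A counting proof of separations of cardinal characteristics of the strong measure zero ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\N$ and $\SN$ be the ideals of null and of strong measure zero sets. We give a short, self-contained proof of the consistency results of Cardona, Repick\'y and Shelah that separate $\add(\N)$, $\add(\SN)$ and $\bb$, with the same hypotheses and the same constellations. We increase $\add(\SN)$ by a poset in which any $k^2$ conditions with the same stem include $k$ with a common extension, and we replace the preservation theory by one $\Delta$-system lemma.
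\end{abstract}

\maketitle

\section{Introduction}

This note concerns the position of the additivity of the strong measure zero ideal relative to the left side of Cicho\'n's diagram.

Write $[s]$ for the basic clopen subset of $2^\omega$ given by $s\in2^{<\omega}$, and $\mu$ for Lebesgue measure. A set $X\subseteq2^\omega$ has \emph{strong measure zero} if, for each increasing $f\in\omega^\omega$, there are strings $\sigma_k$ of length $f(k)$ with $X\subseteq\bigcup_k[\sigma_k]$. These sets form the ideal $\SN$. The null and meager ideals are $\N$ and $\M$, and $\add$, $\cov$, $\non$, $\cof$, $\bb$, $\dd$, $\cc$ have their usual meaning~\cite{BJ}.

Brendle, Cardona and Mej\'ia~\cite{BCM2} asked about the consistency of
\begin{enumerate}[label=(Q\arabic*)]
\item $\add(\N)<\add(\SN)<\bb$, and of
\item $\add(\N)<\bb<\add(\SN)$.
\end{enumerate}
The main results of Cardona, Repick\'y and Shelah~\cite{CRS} answer both questions. They are the two theorems below; Theorem~B of~\cite{CRS} is the case $\theta_7=\theta_8$ of the first.

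\begin{main}[{\cite[Thms.~B and~C]{CRS}}]\label{A}
Let $\theta_1\le\dots\le\theta_7$ be uncountable regular cardinals. Suppose that $\theta_8=\theta_8^{\aleph_0}\ge\theta_7$ and $\cof([\theta_8]^{<\theta_i})=\theta_8$ for $1\le i\le5$. Then some ccc poset forces
\begin{gather*}
\add(\N)=\theta_1,\quad\add(\SN)=\theta_2,\quad\cov(\N)=\theta_3,\quad\cov(\SN)=\theta_4,\quad\bb=\theta_5,\\
\non(\M)=\theta_6,\quad\cov(\M)=\theta_7,\quad\non(\SN)=\non(\N)=\dd=\cc=\theta_8.
\end{gather*}
\end{main}

\begin{main}[{\cite[Thm.~D]{CRS}}]\label{B}
Let $\theta_1\le\dots\le\theta_4$ be uncountable regular cardinals. Suppose that $\theta_5=\theta_5^{\aleph_0}\ge\theta_4$ and $\cof([\theta_5]^{<\theta_i})=\theta_5$ for $i=1,2$. Then some ccc poset forces
\begin{gather*}
\add(\N)=\theta_1,\quad\bb=\theta_2,\quad\add(\SN)=\cov(\SN)=\cov(\N)=\non(\M)=\theta_3,\\
\cov(\M)=\non(\SN)=\non(\N)=\theta_4,\quad\dd=\cc=\theta_5.
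\end{gather*}
\end{main}

In both cases it follows that $\add(\M)=\bb$ and $\cof(\M)=\cof(\N)=\cc$.

The argument in~\cite{CRS} uses a separate preservation theorem for each of the first five cardinals. Three come from the goodness theory of Judah and Shelah~\cite{JS} and Brendle~\cite{Br}, applied to different relational systems: one for $\add(\N)$, built from the $\sigma$-$\bar\rho$-linked property of~\cite{CRS}, one for $\add(\SN)$ from~\cite{BCM2}, and one for $\cov(\N)$ from~\cite{KO}. The other two are Pawlikowski's theorem on precalibers~\cite{P90,CM25}, for $\cov(\SN)$, and the theorem on ultrafilter-extendable matrix iterations~\cite{BCM}, for $\bb$. We assume none of these results. Two changes make this possible.

First, we change the poset that increases $\add(\SN)$. The poset $\QQ_f$ used in~\cite{CRS} comes from~\cite{Yor,CMR}, and it is $\sigma$-$\bar\rho$-linked for a sequence $\bar\rho$ that depends on $f$. Since every $f$ of the final model has to be treated, some uniformity in $f$ is needed, a point that~\cite{CRS} does not address. Our poset $\Sf$ builds the generic cover in much longer blocks. The pigeonhole principle then gives the bound $\rho(k)=\lfloor\sqrt k\rfloor$ for all $f$ and all stems (Lemma~\ref{sqrt}).

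Second, we obtain the five upper bounds in the same way. If too many Cohen reals are caught by a single object, then there is a $\Delta$-system $\langle p_j:j<\omega\rangle$ and a place $m$ such that $p_j$ forces one of the caught reals to have value $j$ at $m$ (Lemma~\ref{delta}). Putting enough of the $p_j$ into the generic filter gives a contradiction.

Several ingredients are borrowed. Counting common extensions to control $\add(\N)$ is the idea of~\cite{CRS}, following~\cite{BrM}, and Knaster-type versions of it appear in~\cite{CRS2}. Uniform $\Delta$-systems with summable losses are used in~\cite{Sh,KST}. Building strong measure zero sets from Cohen reals to bound $\cov(\SN)$ and $\add(\SN)$ goes back to~\cite{P90} and~\cite{BCM2}. The layout of the iteration is that of~\cite{BCM,CRS}. Lemma~\ref{infinite} is due to~\cite{BCM}, building on~\cite{GMS}; we include a proof that needs only a finite grid of ultrafilters.

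\textit{The plan is as follows.} Section~\ref{s2} fixes the form of the iterations, and Section~\ref{s3} presents the iterands. Section~\ref{s4} contains the $\Delta$-system argument. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s5}, and Section~\ref{s6} records two questions.

\section{Preliminaries}\label{s2}

Stronger conditions are smaller. A \emph{slalom} is a sequence of sets $\varphi(n)\subseteq\omega$ with $|\varphi(n)|\le2n$, and $x\in^*\varphi$ means that $x(n)\in\varphi(n)$ for almost all $n$. Besides Cicho\'n's diagram and basic forcing theory, we use only the following textbook facts.

\begin{fact}[see~\cite{BJ,Bl}]\label{facts}\
\begin{enumerate}[label=\rm(\alph*)]
\item (Bartoszy\'nski) $\add(\N)$ is the least size of a set $F\subseteq\omega^\omega$ for which there is no slalom $\varphi$ with $x\in^*\varphi$ for all $x\in F$.
\item $\SN\subseteq\N$ and $\cov(\M)\le\non(\SN)$.
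\item If $X\in\SN$ and $g\in\omega^\omega$, there are strings $\tau_i$ of length $g(i)$ such that each $x\in X$ extends $\tau_i$ for infinitely many $i$.
\end{enumerate}
\end{fact}

We present matrix iterations~\cite{BS,BCM} as iterations with restricted memory.

\begin{definition}\label{matrix}
Fix ordinals $\pi,\nu$ and a function $\row\colon\pi\to\nu$. Put
\[S_{\alpha,\xi}=\{\eta<\xi:\row(\eta)<\alpha\}\quad(\alpha\le\nu,\ \xi\le\pi),\qquad
\down\xi=S_{\row(\xi)+1,\xi}.\]
A set $S\subseteq\pi$ is \emph{closed} if $\down\xi\subseteq S$ for all $\xi\in S$. The rectangles $S_{\alpha,\xi}$ are closed.

By recursion on $\xi<\pi$ one chooses a $\PP_{\down\xi}$-name $\dot\QQ_\xi$ for a $\sigma$-linked poset. Here, for closed $S$, the poset $\PP_S$ consists of the finite functions $p$ with $\dom p\subseteq S$ such that each $p(\xi)$ is a $\PP_{\down\xi}$-name for a member of $\dot\QQ_\xi$. We let $q\le p$ if $\dom p\subseteq\dom q$ and $q\res\down\xi\Vdash q(\xi)\le p(\xi)$ for all $\xi\in\dom p$. Put $\PP=\PP_\pi$.
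\end{definition}

The order is checked one coordinate at a time. Hence, if $S$ is closed and $q\in\PP_S$ extends $p\res S$, then $q\cup p\res(\pi\setminus S)$ extends both $p$ and $q$. We call this \emph{gluing}. It shows that $\PP_S$ is a complete suborder of $\PP$. For generic $G$ write $V_S=V[G\cap\PP_S]$ and $V_{\alpha,\xi}=V_{S_{\alpha,\xi}}$.

If $S$ is closed, $\down\xi\subseteq S$ and $\xi\notin S$, then $\PP_{S\cup\{\xi\}}$ embeds densely into $\PP_S*\dot\QQ_\xi$. Taking $S=\xi$, we see that $\PP$ is a finite support iteration of $\sigma$-linked posets, so it is ccc. Taking $S=T\cup\down\xi$, we see that the filter added at $\xi$ is generic over $V_T$ for every closed $T\not\ni\xi$.

\section{The iterands and their linkedness}\label{s3}

Five of our posets are instances of one definition.

\begin{definition}\label{scheme}
For $i<\omega$ let $\Omega_i$ be a countable set, identified with a subset of $\omega$. Let $\Cc_i$ be a countable family of subsets of $\Omega_i$ such that every set of at most $2i$ points lies in a member of $\Cc_i$. For $Y\subseteq\omega^\omega$, the conditions of $\QQ(Y)$ are the pairs $(s,F)$ with
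\[s\in\prod_{i<m}\Cc_i\ \text{ for some }m,\qquad F\subseteq Y\cap\prod_{i<\omega}\Omega_i,\qquad|F|\le|s|.\]
We let $(t,H)\le(s,F)$ if $s\subseteq t$, $F\subseteq H$, and $y(i)\in t(i)$ whenever $y\in F$ and $|s|\le i<|t|$. The set of conditions with stem $s$ is denoted by $L_s$.
\end{definition}

By extending the stem far enough we obtain the following criterion.
\begin{itemize}
\item[$(*)$] Finitely many conditions $(s,F_j)$ have a common extension if, for each $i\ge|s|$, the set $\{y(i):y\in\bigcup_jF_j\}$ lies in a member of $\Cc_i$.
\end{itemize}
In particular each $L_s$ is linked. Any stem can be lengthened, and then one more $y$ can be added to $F$. So the generic sequence $\langle C_i:i<\omega\rangle$ \emph{captures} each $y\in Y\cap\prod_i\Omega_i$, meaning that $y(i)\in C_i$ for almost all $i$.

\begin{example}\label{posets}\
\begin{enumerate}
\item Localization forcing $\LOC$, dominating forcing $\DD$ and eventually different forcing $\EE$ all have $\Omega_i=\omega$. The members of $\Cc_i$ are, respectively, the sets of size at most $2i$, the finite sets, and the complements of singletons.

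\item Define $r_n=2^{b(0)\cdots b(n-1)}$ and $b(n)=2^{n+1}\cdot2^{2^{r_n}}$ by recursion. The poset $\EE_b$ (compare~\cite{KO}) has $\Omega_i=b(i)$, and $\Cc_i$ consists of the complements of singletons.

\item Let $f\in\omega^\omega$ be increasing. Starting with $n_0=0$, put
\[a_i=2^{\,i\cdot f(n_i+i)},\qquad n_{i+1}=n_i+2(i+1)(a_0\cdots a_i)^2,\qquad I_i=[n_i,n_{i+1}).\]
For the poset $\Sf$, let $\Omega_i$ be the set of binary strings of length $f(n_{i+1})$. The members of $\Cc_i$ are the sets
\[C_\sigma=\{\tau\in\Omega_i:\sigma_k\subseteq\tau\text{ for some }k\in I_i\},\]
where $\sigma=\langle\sigma_k:k\in I_i\rangle$ and $\sigma_k$ is a string of length $f(k)$. Any $|I_i|$ points lie in some $C_\sigma$: use one $\sigma_k$ for each point.
\end{enumerate}
\end{example}

The sixth poset is a restriction of random forcing. Let $\BB(Y)$ consist of the sets of positive measure that are finite intersections of clopen sets and of compact sets coded in $Y$, ordered by inclusion. If $Y$ codes compact sets $K_n$ with $\mu(K_n)\to1$, then by density the generic real lies in $\bigcup_nK_n$.

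\begin{definition}
Consider the following properties of a subset $L$ of a poset. Families of conditions may have repetitions.
\begin{enumerate}[label=(L\arabic*)]
\item For all $k\ge1$, among any $k^2$ members of $L$ there are $k$ with a common extension.
\item (With \emph{loss} $\varepsilon$.) For all $k$, among any $k$ members of $L$ there are at least $(1-\varepsilon)k$ with a common extension.
\item For all $n$, any family of at most $2^{2^{r_n}}$ members of $L$ splits into at most $r_n$ subfamilies, each with a common extension.
\item Any finitely many members of $L$ have a common extension.
\item For each sequence $\langle q_j:j<\omega\rangle$ in $L$ and each free ultrafilter $D$ on $\omega$, some condition forces that $\{j:q_j\in\dot G\}$ meets every member of $D$.
\end{enumerate}
A poset is \emph{$(\theta,i)$-linked} if it has a dense subset that is a union of fewer than $\theta$ sets with (L$i$). For $i=2$ we require this for every loss $\varepsilon>0$.
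\end{definition}

Property (L1) is a form of the property in~\cite{CRS}, (L2) bounds Kelley's intersection number~\cite{Ke}, (L3) is modeled on~\cite{KO}, and (L5) is ultrafilter-linkedness~\cite{Me,BCM}. Clearly (L4) implies (L1)--(L3), and (L2) with loss $1/2$ implies (L1). Singletons have all five properties, so a poset of size less than $\theta$ is $(\theta,i)$-linked for every $i$.

The next lemma is what separates $\add(\SN)$ from $\add(\N)$.

\begin{lemma}\label{sqrt}
For all $f$ and $Y$, every set $L_s\subseteq\Sf(Y)$ has \textup{(L1)}.
\end{lemma}

\begin{proof}
Call $C_\sigma\in\Cc_i$ \emph{special} if all but the first $i$ strings of $\sigma$ consist of zeros. There are at most $a_i$ special sets, and any $i$ points of $\Omega_i$ lie in one of them.

Take conditions $(s,F_j)$ for $j<k^2$, and let $m=|s|$. Call a level $i\ge m$ \emph{crowded} if $|I_i|<mk^2$. At any other level $i\ge m$, one member of $\Cc_i$ contains $y(i)$ for all $y\in\bigcup_jF_j$. There are finitely many crowded levels, and each satisfies
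\[2(i+1)(a_0\cdots a_i)^2<mk^2\le ik^2,\qquad\text{so}\qquad a_0\cdots a_i<k.\]
For each $j$ and each crowded $i$, choose a special set containing $\{y(i):y\in F_j\}$; this is possible as $|F_j|\le m\le i$. By the inequality for the last crowded level, there are at most $k$ possible sequences of choices. So $k$ of the conditions make the same choices, and $(*)$ applies to them.
\end{proof}

\begin{lemma}\label{linked}
For every $Y$:
\begin{enumerate}[label=\rm(\alph*)]
\item $\BB(Y)$ is $\sigma$-linked, and $(\aleph_1,i)$-linked for $i\le2$;
\item $\EE_b(Y)$ is $(\aleph_1,i)$-linked for $i\le3$;
\item $\DD(Y)$ and $\EE(Y)$ are $(\aleph_1,i)$-linked for $i\le4$.
\end{enumerate}
Moreover,
\begin{enumerate}[label=\rm(\alph*),start=4]
\item $\BB(\omega^\omega)$, $\EE(\omega^\omega)$ and $\Sf(\omega^\omega)$ are $(\aleph_1,5)$-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $0<\varepsilon\le1/2$. The sets $B_s=\{q\in\BB(Y):q\subseteq[s],\ \mu(q)>(1-\varepsilon)\mu([s])\}$ are linked, and their union is dense by the Lebesgue density theorem. Given $k$ members of $B_s$, a point of $[s]$ lies on average in at least $(1-\varepsilon)k$ of them. Hence that many of them intersect in a set of positive measure.

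(b) Consider finitely many conditions $(s,F_j)$, and let $m=|s|$. Choose $e\in\prod_ib(i)$ uniformly at random. For each $j$, the probability that $e(i)=y(i)$ for some $y\in F_j$ and $i\ge m$ is at most $m\sum_{i\ge m}1/b(i)\le m2^{-m}$. By averaging and $(*)$, $L_s$ has (L2) with loss $m2^{-m}$. Conditions with long stems are dense, so this settles (L1) and (L2).

For (L3), split the conditions according to the set $\{y\res n:y\in F_j\}$. There are at most $r_n$ classes. Within a class, the number of values $y(i)$ at a level $i\ge m$ is at most $m$ if $i<n$, and at most $m2^{2^{r_n}}$ if $i\ge n$. In both cases it is less than $b(i)$, so $(*)$ applies.

(c) Each $L_s$ has (L4) by $(*)$.

(d) Let $q_j\in B_s$ for $j<\omega$, with $\varepsilon=1/2$. The sets $\bigcup_{j\in a}q_j$ for $a\in D$ form a downward directed family, and all have measure above $\mu([s])/2$. So their infimum in the measure algebra is nonzero, and any condition below it witnesses (L5).

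For the other two posets let $q_j=(s,F_j)$. After enlarging $F_j$ we may write $F_j=\{y^e_j:e<|s|\}$. Let $y^e(i)$ be the value taken by $y^e_j(i)$ for $D$-most $j$. If there is no such value, which can happen only for $\EE$, put $y^e(i)=0$. In either case $y^e(i)\in C\in\Cc_i$ implies that $y^e_j(i)\in C$ for $D$-most $j$. Put $q=(s,\{y^e:e<|s|\})$. If $(t,H)\le q$, then $(t,F_j)\le q_j$ for $D$-most $j$, and $(t,F_j)$ is compatible with $(t,H)$. Hence $q$ witnesses (L5).
\end{proof}

\section{Forcing five cardinals small}\label{s4}

Fix an iteration as in Definition~\ref{matrix}. Some $\xi<\pi$ are designated as \emph{Cohen coordinates}. For these, $\dot\QQ_\xi=\omega^{<\omega}$ adds a real $c_\xi$, and a $\PP_\xi$-name for an increasing function $f_\xi$ is given.

Let $t_{l,j}$ be the binary string of length $l$ that represents $j$ modulo $2^l$. In the ground model, list the clopen sets of measure at most $2^{-m}$ as $\langle O_{m,j}:j<\omega\rangle$. Each Cohen coordinate gives an open set and a null set:
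\[U_\xi=\bigcup_{m<\omega}[t_{f_\xi(m),\,c_\xi(m)}],\qquad
N_\xi=\bigcap_{n<\omega}\bigcup_{m\ge n}O_{m,\,c_\xi(m)}.\]
By genericity, $2^\omega\cap V_\xi\subseteq U_\xi$. A nonempty compact set $K$ is \emph{self-supporting} if every nonempty $K\cap[s]$ has positive measure.

\begin{theorem}\label{small}
Let $\theta$ be uncountable and regular, and let $1\le i\le5$. Suppose that, for every $\eta$, $\PP_{\down\eta}$ forces $\dot\QQ_\eta$ to be $(\theta,i)$-linked. Then statement $(i)$ below holds in $V[G]$, where $\xi$ ranges over the Cohen coordinates.
\begin{enumerate}[label=\rm(\arabic*)]
\item For each slalom $\varphi$, fewer than $\theta$ many $\xi$ satisfy $c_\xi\in^*\varphi$.
\item For each self-supporting $K$, there are fewer than $\theta$ many $\xi$ such that $U_\xi\cap K$ is not dense in $K$.
\item For each $x\in2^\omega$, fewer than $\theta$ many $\xi$ satisfy $x\notin N_\xi$.
\item For each $x\in2^\omega$, fewer than $\theta$ many $\xi$ satisfy $x\notin U_\xi$.
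\item For each $y\in\omega^\omega$, fewer than $\theta$ many $\xi$ satisfy $c_\xi\le^*y$.
\end{enumerate}
\end{theorem}

We first produce a $\Delta$-system, and then show how to amalgamate its members.

\begin{lemma}\label{delta}
Under the hypotheses of Theorem~\ref{small}, let $p$ force that $\dot Z$ is a set of at least $\theta$ Cohen coordinates, and let $m_0<\omega$. Then there are $m\ge m_0$, $l<\omega$ and $p_j\le p$ $(j<\omega)$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item $p_j$ forces that $c_\xi(m)=j$ and $f_\xi(m)=l$ for some $\xi\in\dot Z$;
\item the sets $\dom p_j$ form a $\Delta$-system with root $R$;
\item for $\eta\in R$, $\PP_{\down\eta}$ forces that $\{p_j(\eta):j<\omega\}$ has \textup{(L$i$)}. If $i=2$, the losses $\varepsilon_\eta$ are ground model numbers with $\sum_{\eta\in R}\varepsilon_\eta\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta<\pi$ and $n<\omega$, fix a list $\mathcal L_{\eta,n}$ of fewer than $\theta$ many $\PP_{\down\eta}$-names for nonempty sets with (L$i$), whose union is forced to be dense in $\dot\QQ_\eta$. Such a list exists by the ccc. If $i=2$, use loss $2^{-n-2}$.

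For $\theta$ many Cohen coordinates $\xi$ there is $q_\xi\le p$ that forces $\xi\in\dot Z$ and has $\xi$ in its domain. Strengthen $q_\xi$ from the top down. At step $n$, let $\eta$ be the largest coordinate not yet treated, and change only coordinates $\le\eta$, as follows.
\begin{itemize}
\item If $\eta\ne\xi$, strengthen the part in $\down\eta$ to decide a member of $\mathcal L_{\eta,n}$ that contains an extension of $q_\xi(\eta)$. Replace $q_\xi(\eta)$ by a name for such an extension. By mixing names, arrange that every condition forces it into that member.
\item If $\eta=\xi$, make $q_\xi(\xi)$ an actual sequence $u$ with $|u|\ge m_0$, and make $q_\xi\res\xi$ decide $l=f_\xi(|u|)$.
\end{itemize}
The ordinals $\eta$ decrease, so the process stops.

By the $\Delta$-system lemma and the regularity of $\theta$, there are distinct $\xi_j$ $(j<\omega)$ such that the domains of the $q_{\xi_j}$ form a $\Delta$-system whose root $R$ contains no $\xi_j$. We can also ask that $u$ and $l$ do not depend on $j$, and that neither do the step $n$ and the member of $\mathcal L_{\eta,n}$ used at each $\eta\in R$. Put $m=|u|$, and obtain $p_j$ from $q_{\xi_j}$ by extending its value at $\xi_j$ to $u^\frown\langle j\rangle$.
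\end{proof}

\begin{lemma}\label{finite}
Let the domains of $p_j$ $(j<\omega)$ form a $\Delta$-system with root $\{\eta_0<\dots<\eta_{d-1}\}$. Let $\A_0,\dots,\A_d$ be families of finite subsets of $\omega$. Suppose that, for $e<d$, it is forced that each $A\in\A_e$ has a subset $B\in\A_{e+1}$ for which $\{p_j(\eta_e):j\in B\}$ has a common extension. Then each $A\in\A_0$ has a subset $B\in\A_d$ for which $\{p_j:j\in B\}$ has a common extension.
\end{lemma}

\begin{proof}
Go through the coordinates $\eta\in\bigcup_{j\in A}\dom p_j$ in increasing order. Keep a current set of indices, initially $A$, and a common extension $q\in\PP_\eta$ of the corresponding $p_j\res\eta$. Outside the root, at most one of these $p_j$ is defined at $\eta$, and we copy its value. At $\eta_e$, strengthen $q\res\down\eta_e$ to decide a suitable subset in $\A_{e+1}$. Make it the current set, and append a name for a common extension of its values at $\eta_e$.
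\end{proof}

\begin{lemma}[Brendle, Cardona and Mej\'ia~\cite{BCM}]\label{infinite}
If $\langle p_j:j<\omega\rangle$ satisfies \textup{(b)} and \textup{(c)} of Lemma~\ref{delta} with $i=5$, then some condition forces that $p_j\in\dot G$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Consider the finite grid of rectangles $S_{\alpha,\xi}$ with
\[\alpha\in\{0,\nu\}\cup\{\row(\eta),\row(\eta)+1:\eta\in R\},\qquad
\xi\in\{0,\pi\}\cup\{\eta,\eta+1:\eta\in R\}.\]
For closed $S$ let $W_S$ name $\{j:p_j\res S\in\dot G\}$. By recursion along the grid we define $\PP_S$-names $D_S$ for free ultrafilters, increasing in both directions, and a condition $q$ with domain $R$, such that $q\res S\Vdash W_S\in D_S$. The case $S=\pi$ proves the lemma.

If $\alpha=0$ or $\xi=0$, the rectangle is empty and we use a fixed free ultrafilter of $V$. Let $S^+$ be any other rectangle of the grid, with neighbors $S$ below it and $T$ to its left. Its diagonal neighbor is $S\cap T$.

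\emph{Step 1: $D_S\cup D_T$ generates a proper filter $\mathcal F$ in $V_{S\cup T}$.} Let $w\in\PP_{S\cup T}$, and let $\dot a,\dot a'$ be a $\PP_S$-name and a $\PP_T$-name for members of $D_S$ and $D_T$. Take a generic $H\subseteq\PP_{S\cap T}$ containing $w\res(S\cap T)$. In $V[H]$, the set
\[\{j:\text{some }v\le w\res S\text{ in }\PP_S\text{ with }v\res(S\cap T)\in H\text{ forces }j\in\dot a\}\]
belongs to $D_{S\cap T}$, since $w\res S$ forces over $V[H]$ that it contains $\dot a$. The same holds for the analogous set given by $T$ and $\dot a'$. Pick $j$ in both sets. The two witnesses glue, over a member of $H$, to an extension of $w$ that forces $j\in\dot a\cap\dot a'$.

\emph{Step 2: we arrange that $q\res S^+$ forces $W_{S^+}$ to meet every $a\in\mathcal F$.} Since $q\res(S\cup T)$ forces $W_{S\cup T}=W_S\cap W_T\in\mathcal F$, it suffices to consider $a\subseteq W_{S\cup T}$. Put $J=S^+\setminus(S\cup T)$.

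If $J$ contains some $\eta\in R$, then $J=\{\eta\}$, $S\cup T=T=\down\eta$ and $\mathcal F=D_T$. Let $q(\eta)$ name the condition given by (L5) for $D_T$ and $\langle p_j(\eta):j<\omega\rangle$.

Otherwise the sets $J\cap\dom p_j$ are pairwise disjoint. Let $w\le q\res S^+$ in $\PP_{S^+}$. As $a$ is infinite, we can strengthen $w\res(S\cup T)$ to force $j\in a$ for some $j$ with $J\cap\dom p_j\cap\dom w=\emptyset$. Strengthen it again to extend $p_j\res(S\cup T)$, and then adjoin $w\res J$ and $p_j\res J$. The result extends $w$ and forces $j\in a\cap W_{S^+}$.

Finally, let $D_{S^+}$ name an ultrafilter that extends $\mathcal F$ and contains $W_{S^+}$ whenever that is possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Suppose that statement $(i)$ fails. In (1), (3) and (5), $\theta$ many of the offending $\xi$ share a threshold $m_0$ beyond which $c_\xi(m)\in\varphi(m)$, $x\notin O_{m,c_\xi(m)}$ or $c_\xi(m)\le y(m)$, respectively. In (2), by the Lebesgue density theorem, $\theta$ many of them share a string $s$ with
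\[\mu(K\cap[s])>\tfrac12\mu([s])\qquad\text{and}\qquad U_\xi\cap K\cap[s]=\emptyset.\]
In (4) keep all the offending $\xi$. Let $p$ decide $m_0$ or $s$ and force that $\dot Z$ is such a set of coordinates; in (2) and (4) put $m_0=0$. Take $m$, $l$, $\langle p_j:j<\omega\rangle$ and $R=\{\eta_0<\dots<\eta_{d-1}\}$ from Lemma~\ref{delta}. Each case now gives a contradiction.

(1) Here $p_j\Vdash j\in\dot\varphi(m)$. Apply Lemma~\ref{finite} with $\A_e$ the family of sets of size $(2m+1)^{2^{d-e}}$. Then $2m+1$ of the $p_j$ have a common extension, although $|\dot\varphi(m)|\le2m$.

(2) Here $p_j\Vdash[t_{l,j}]\cap[s]\cap\dot K=\emptyset$. Let $A$ be the set of $j<2^l$ such that $t_{l,j}$ is comparable with $s$. The sets $[t_{l,j}]\cap[s]$ for $j\in A$ divide $[s]$ into parts of equal measure. Let $\A_e$ consist of the subsets of $A$ of size at least $|A|\prod_{e'<e}(1-\varepsilon_{\eta_{e'}})$. By Lemma~\ref{finite}, at least half of the $p_j$ with $j\in A$ have a common extension. It forces $\mu(\dot K\cap[s])\le\frac12\mu([s])$.

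(3) Here $p_j\Vdash\dot x\notin O_{m,j}$. Choose $r=r_n$ so large that $2^mr^d\le2^r$, and divide $2^\omega$ into $2^mr^d$ clopen cells of equal measure ($r$ is a power of $2$). Each union of at most $r^d$ cells is some $O_{m,j}$. Let $A$ contain one index for each such union, so $|A|\le2^{2^r}$. Let $\A_e$ consist of the $B\subseteq A$ such that every union of at most $r^{d-e}$ cells is contained in some $O_{m,j}$ with $j\in B$. Then $A\in\A_0$. If $B\in\A_e$ is split into at most $r$ parts, one part is in $\A_{e+1}$: otherwise the union of one counterexample for each part is a counterexample for $B$. So (L3) and Lemma~\ref{finite} give $B\in\A_d$ such that the $p_j$ with $j\in B$ have a common extension. But $\bigcup_{j\in B}O_{m,j}=2^\omega$.

(4) Here $p_j\Vdash\dot x\notin[t_{l,j}]$. By Lemma~\ref{finite}, with no indices discarded, the $p_j$ with $j<2^l$ have a common extension. But these sets $[t_{l,j}]$ cover $2^\omega$.

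(5) Here $p_j\Vdash j\le\dot y(m)$, which contradicts Lemma~\ref{infinite}.
\end{proof}

\section{Applications to Cicho\'n's diagram}\label{s5}

Both theorems use the same construction. Let $\kappa\le\nu$ be uncountable regular cardinals, and let $\lambda=\lambda^{\aleph_0}\ge\nu$. The iteration has $\nu$ rows and length $\pi=\lambda\kappa$ (ordinal product), divided into the blocks $[\lambda\beta,\lambda(\beta+1))$ for $\beta<\kappa$. All iterands will have size at most $\cc$. So, by the usual count, at the start of block $\beta$ we can list $\lambda$ nice names that represent all reals of $V_{\lambda\beta}$. Each of them involves only countably many rows.

A \emph{type} is one of $\LOC,\Sf,\BB,\EE_b,\DD,\EE$. We will specify that some types are \emph{used in full}, and that others are \emph{used below $\theta$}, for an uncountable regular $\theta\le\kappa$ with $\cof([\lambda]^{<\theta})=\lambda$. Block $\beta$ consists of the following $\lambda$ iterands, in any order. Here $f$ ranges over $\lambda$ nice names representing all increasing functions of $V_{\lambda\beta}$, and the type $\Sf$ is used for each of them.
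\begin{enumerate}[label=(C\arabic*)]
\item For each $f$, each row and each \emph{color} $\gamma<\lambda$: a Cohen coordinate $\xi$ of that color in that row, with $f_\xi=f$.
\item For a type $\QQ$ used below $\theta$: the posets $\QQ(Y)$, where $Y$ runs through a cofinal family, of size $\lambda$, of sets of fewer than $\theta$ listed names. Each is placed in a row high enough for its parameters. These posets have size less than $\theta$.
\item For a type $\QQ$ used in full: one coordinate $\xi$ with iterand $\QQ(\omega^\omega\cap V_{\down\xi})$ in each row (for $\Sf$, in each row high enough for $f$).
\end{enumerate}

From now on we work in $V[G]$. Every real lies in some $V_{\alpha,\lambda\beta}$ with $\alpha<\nu$ and $\beta<\kappa$. By (C1), for each color $\gamma$ the set
\[X_\gamma=\bigcap\{U_\xi:\xi\text{ has color }\gamma\}\]
has strong measure zero.

\begin{lemma}\label{common}
$\cc=\lambda$, $\non(\M)\le\kappa$, $\cov(\SN)\le\kappa$ and $\cov(\M)\ge\nu$.
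\end{lemma}

\begin{proof}
There are $\lambda$ listed names and $\lambda$ Cohen reals, so $\cc=\lambda$. One Cohen real from each block gives a nonmeager set. The set $2^\omega\cap V_{\lambda\beta}$ is contained in $U_\xi$ for all Cohen coordinates $\xi\ge\lambda\beta$, so it is in $\SN$, and these $\kappa$ sets cover $2^\omega$. Fewer than $\nu$ meager Borel sets are all coded in a single $V_{\alpha,\pi}$ with $\alpha<\nu$, and a Cohen real in row $\alpha$ avoids them.
\end{proof}

\begin{lemma}\label{large}
Suppose that a type is used below $\theta$, or that it is used in full and $\theta=\kappa$. Then the cardinal listed under it is at least $\theta$:
\[\begin{array}{cccccc}
\LOC&\Sf&\BB&\EE_b&\DD&\EE\\
\add(\N)&\add(\SN)&\cov(\N)&\cov(\SN)&\bb&\non(\M).
\end{array}\]
If $\BB$ is used in full, then $\non(\N)\le\nu$. If $\EE$ is used in full, then $\cov(\M)\le\nu$.
\end{lemma}

\begin{proof}
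Any set of fewer than $\theta$ reals is contained in some $V_{\alpha,\lambda\beta}$ with $\alpha<\nu$ and $\beta<\kappa$. By the ccc, it is covered by the values of a ground model set of fewer than $\theta$ names listed at $\beta$. So it is contained in $Y$ for some iterand $\QQ(Y)$ of the given type; for $\Sf$ this holds for every increasing $f$. This settles $\DD$, and also $\LOC$ by Fact~\ref{facts}(a).

For $\Sf$, take fewer than $\theta$ sets $X\in\SN$ and an increasing $f$. By Fact~\ref{facts}(c), for each $X$ there is $y_X\in\prod_i\Omega_i$ such that every $x\in X$ extends $y_X(i)$ for infinitely many $i$. Some generic sequence captures all the $y_X$. Its terms are given by strings $\sigma_k$ $(k<\omega)$ of length $f(k)$, and $\bigcup_k[\sigma_k]$ contains every $X$.

For $\EE_b$, identify $\prod_ib(i)$ with $2^\omega$ by concatenating binary expansions of lengths $\log_2b(i)$. Given $X\in\SN$, apply Fact~\ref{facts}(c) with $g(i)=\sum_{k\le i}\log_2b(k)$, and let $y_X(i)$ be the last entry coded by $\tau_i$. Every member of $X$ agrees with $y_X$ infinitely often. For fewer than $\theta$ sets $X$, some generic real is eventually different from all the $y_X$, so it lies in no $X$.

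For $\BB$, choose for each given null set countably many compact sets that are disjoint from it and have measures tending to $1$. If $Y$ codes all of these, the generic real of $\BB(Y)$ avoids the given null sets. For $\EE$, the set of reals captured by the generic sequence of $\EE(Y)$ is meager and contains $Y$.

Finally, if $\BB$ or $\EE$ is used in full, it occupies only $|\nu\times\kappa|=\nu$ coordinates. By the previous paragraph, the $\nu$ generic reals form a nonnull set in the first case, and the $\nu$ meager sets cover $\omega^\omega$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\kappa=\theta_6$, $\nu=\theta_7$ and $\lambda=\theta_8$. Use $\LOC,\Sf,\BB,\EE_b,\DD$ below $\theta_1,\dots,\theta_5$ respectively, and use $\EE$ in full. Lemmas~\ref{common} and~\ref{large} give the values of $\non(\M)$, $\cov(\M)$ and $\cc$, and the lower bounds $\theta_1,\dots,\theta_5$.

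For each $i\le5$, all iterands are $(\theta_i,i)$-linked. Indeed, Cohen forcing and the iterands of the first $i$ types have size less than $\theta_i$, and Lemmas~\ref{sqrt} and~\ref{linked} cover the rest. So all five statements of Theorem~\ref{small} hold, statement $(i)$ with $\theta=\theta_i$.

Statements (1), (3) and (5) give $\add(\N)\le\theta_1$, $\cov(\N)\le\theta_3$ and $\bb\le\theta_5$. By (5), fewer than $\lambda$ functions cannot dominate all the $c_\xi$, so $\dd=\lambda$. By (4), each real lies outside $X_\gamma$ for fewer than $\theta_4$ colors $\gamma$. Hence the $X_\gamma$ with $\gamma<\theta_4$ cover $2^\omega$, and any set of fewer than $\lambda$ reals is contained in some $X_\gamma$. Thus $\cov(\SN)\le\theta_4$ and $\non(\SN)=\non(\N)=\lambda$.

To obtain $\add(\SN)\le\theta_2$, we show that $\bigcup_{\gamma<\theta_2}X_\gamma$ is not even null. Otherwise it is disjoint from some self-supporting $K$. By (2), there is $\gamma<\theta_2$ such that $U_\xi\cap K$ is dense in $K$ for every $\xi$ of color $\gamma$. Choose a Cohen coordinate $\eta$ of another color such that $K$ is coded in $V_\eta$. Then $V_{\eta+1}$ contains a point $x$ that is Cohen generic in $K$ over $V_\eta$. Let $\xi$ have color $\gamma$. If $\xi<\eta$, then $x\in U_\xi$ by the genericity of $x$. If $\xi>\eta$, then $x\in2^\omega\cap V_\xi\subseteq U_\xi$. So $x\in K\cap X_\gamma$, a contradiction.
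\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $\kappa=\theta_3$, $\nu=\theta_4$ and $\lambda=\theta_5$. Use $\LOC$ below $\theta_1$ and $\DD$ below $\theta_2$, and use $\Sf$ and $\BB$ in full. All iterands are $(\theta_1,1)$-linked and $(\theta_2,5)$-linked, by their size or by Lemmas~\ref{sqrt} and~\ref{linked}. As before, Theorem~\ref{small} and Lemmas~\ref{common} and~\ref{large} give $\add(\N)=\theta_1$, $\bb=\theta_2$ and $\dd=\cc=\lambda$. The same two lemmas give the outer inequalities in
\begin{gather*}
\kappa\le\add(\SN)\le\cov(\SN)\le\kappa,\qquad\kappa\le\cov(\N)\le\non(\M)\le\kappa,\\
\nu\le\cov(\M)\le\non(\SN)\le\non(\N)\le\nu,
\end{gather*}
and the inner ones hold in ZFC.
\end{proof}

\begin{remark}
For $\theta_7=\theta_8$, it is also noted in~\cite{CRS} that $\dd_{\theta_7}\le\cof(\SN)$. This is obtained there by applying~\cite[Cor.~4.25]{CM25} to the equalities $\cov(\M)=\non(\SN)=\dd=\cc=\theta_7$, so it holds in our model too.
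\end{remark}

\section{Open problems}\label{s6}

The blocks $I_i$ of $\Sf$ grow much faster than the polynomial reindexing allowed in the definition of the Yorioka ideals $\mathcal I_f$~\cite{Yor}. So our construction does not settle the following question, recalled in~\cite{CRS}.

\begin{question}
Is $\add(\N)=\min_f\add(\mathcal I_f)$ a theorem of ZFC?
\end{question}

The next problem is discussed in~\cite{BCM2}. We have not examined whether the submodel method used there applies to our iteration.

\begin{question}
Can $\add(\N)<\add(\SN)$ hold together with Cicho\'n's maximum?
\end{question}

\end{document}
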